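# Unifying Compactly and Globally Supported Covariance Functions through Stochastic Wave Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian fields with Matérn covariance solve Whittle's stochastic partial differential equation (SPDE). Whether their compactly supported generalization, the generalized Wendland model, has an analogous equation was left open by Bevilacqua, Caamaño-Carrillo and Porcu. We first show that no stationary equation with constant coefficients can produce a compactly supported covariance, even with hidden variables. We then give an explicit stochastic wave equation, driven by white noise, whose terminal value is exactly the generalized Wendland field. The Matérn field solves the same equation over an infinite horizon.

The connection with waves is general. Every isotropic Gaussian field whose spectral density is bounded, and polynomially bounded below, is generated from white noise by a canonical wave equation with a time-dependent speed. Its covariance is compactly supported if and only if this speed is constant before some finite time. The radius of the support is then twice the distance travelled after that time.

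## 1. Introduction

A Gaussian random field (RF) used in spatial statistics is usually specified by an isotropic covariance function. Such a function may be globally or compactly supported. Compact support yields sparse covariance matrices, and hence cheaper likelihood evaluation and kriging [16].

Among globally supported models, the Matérn family owes much of its reach to Whittle's equation [27]
$$(1-\beta^2\Delta)^{\lambda/2}Z=W,\tag{1}$$
where $W$ is white noise. Replacing $-\Delta$ by another operator defines Matérn-type fields on manifolds, on networks and in heterogeneous media [26].

The generalized Wendland family [4, 19] is compactly supported and has the same control of smoothness. Bevilacqua, Caamaño-Carrillo and Porcu [3] proved that it contains the Matérn family as a limit, and asked for a corresponding generalization of (1). Any spectral density $f$ formally gives an equation $f(\sqrt{-\Delta})^{-1/2}Z=W$ in the framework of [7], but this equation is nonlocal and does not explain why the support is compact. To our knowledge, no local equation for the generalized Wendland model has been available.

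This paper answers the question and extends the unification in [3] from two parametric families to a nonparametric class. Theorem 1 rules out stationary equations with constant coefficients. Theorem 2 gives an explicit hyperbolic equation for all admissible parameters; it is of second order whatever the smoothness. Theorem 3 carries the model to general geometries. Theorem 4 shows that, in a wide class of isotropic RFs, compact support is *equivalent* to being generated by a wave that travels a finite distance.

Several ingredients are known. Finite propagation speed was used to localize kernels in [8], and to decompose Gaussian fields in [1]. Lemma 1 is an explicit instance of the mixtures of squared Bessel functions studied by Gasper [17], Gneiting [18] and Cho and Yun [9]. Theorem 4 rests on the inverse spectral theory of Krein and de Branges [6, 14, 22, 24], whose relation to Szegő's condition is developed in [2]. In cosmology, Habib et al. [20] used inverse scattering to recover a wave equation from a power spectrum. The contribution here is the exact equation for the generalized Wendland field, the impossibility theorem, and the characterization of compact support.

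Section 2 collects the background. Section 3 treats the generalized Wendland and Matérn models, Section 4 proves the general theorem, and Section 5 concludes.

## 2. Covariance models and spectral tools

### 2.1. Gaussian RFs and isotropic covariance functions

All RFs have mean zero. By the spectral density of an isotropic RF on $\mathbb R^d$ we mean the even function $f$ for which $f(\|\omega\|)$ is the Fourier transform of the covariance. Thus white noise has $f\equiv1$, and the covariance operator is $f(\sqrt{-\Delta})$.

Suppose that $f$ is polynomially bounded. Then the covariance is supported in the closed ball of radius $\delta$ if and only if $f$ is entire of exponential type at most $\delta$. This follows from the Paley–Wiener–Schwartz theorem, since $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le\|\operatorname{Im}\zeta\|$ for $\zeta\in\mathbb C^d$.

### 2.2. The Matérn and generalized Wendland families

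For $\nu>0$, the generalized Wendland correlation with support radius $\delta$ is
$$\mathcal{GW}_{\nu,\mu,\delta}(r)=\frac{\delta^{-2\nu}}{B(2\nu,\mu+1)}\int_r^\infty x(x^2-r^2)^{\nu-1}\Big(1-\frac x\delta\Big)_+^{\mu}dx,\tag{2}$$
and $\mathcal{GW}_{0,\mu,\delta}(r)=(1-r/\delta)_+^\mu$. For $r<\delta$ it is proportional to
$$(1-y)^{\nu+\mu}\,{}_2F_1\Big(\frac\mu2,\frac{\mu+1}2;\nu+\mu+1;1-y\Big),\qquad y=r^2/\delta^2.\tag{3}$$
The Matérn correlation $\mathcal M_{\nu+1/2,\beta}(r)$ is proportional to $(r/\beta)^{\nu+1/2}K_{\nu+1/2}(r/\beta)$. It satisfies $\mathcal M_{1/2,\beta}(r)=e^{-r/\beta}$ and, for $\nu>0$,
$$\mathcal M_{\nu+1/2,\beta}(r)=\frac{\beta^{-2\nu}}{\Gamma(2\nu)}\int_r^\infty x(x^2-r^2)^{\nu-1}e^{-x/\beta}dx.\tag{4}$$

Put $\lambda=(d+1)/2+\nu\ge1$. The generalized Wendland model is valid in $\mathbb R^d$ for $\mu\ge\lambda$. Up to constant factors, the two spectral densities are [3, 4]
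$$g_{\mu,\delta}(z)={}_1F_2\Big(\lambda;\lambda+\frac\mu2,\lambda+\frac{\mu+1}2;-\frac{\delta^2z^2}4\Big),\qquad g_{\infty,\beta}(z)=(1+\beta^2z^2)^{-\lambda}.$$

### 2.3. Strings and de Branges spaces

The following results are used in Section 4. A *string* is a locally finite measure $m$ on $[0,L)$, with $0<L<\infty$. Write $m'$ for the density of its absolutely continuous part, and define
$$\varphi(x,\zeta)=1-\zeta\int_{[0,x]}(x-y)\varphi(y,\zeta)\,m(dy),\qquad \psi(x,\zeta)=x-\zeta\int_{[0,x]}(x-y)\psi(y,\zeta)\,m(dy).$$
We use two facts from Krein's theory [14, 22, 24].

**(K1)** The map $(m,L)\mapsto\chi(\zeta)=\lim_{x\uparrow L}\psi/\varphi$ is a bijection onto the functions
$$\chi(\zeta)=a+\int_{[0,\infty)}\frac{\sigma(d\xi)}{\xi-\zeta},\qquad a\ge0,\quad\sigma\ge0,\quad 0<\chi(0-)<\infty,$$
and $L=\chi(0-)$. If $\sigma$ is purely atomic with atoms at $\zeta_k$, then $\sum_k\zeta_k^{-1}=\int(L-x)\,m(dx)$. Both sides are the trace of the Green operator.

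**(K2)** Fix $0<x<L$. Then $\varphi(x,\zeta)=\prod_k(1-\zeta/\zeta_k(x))$, with $\zeta_k(x)>0$ and $\sum_k\zeta_k(x)^{-1}=\int_{[0,x]}(x-y)\,m(dy)$. The functions $\varphi(x,z^2)$ and $z\psi(x,z^2)$ have exponential type and no common zeros, and their ratio $z\psi/\varphi$ maps the upper half-plane $\mathbb C_+$ into itself. Moreover,
$$\lim_{y\to\infty}y^{-1}\log\varphi(x,-y^2)=\int_0^x\sqrt{m'}.$$

For entire $F$, put $F^\#(z)=\overline{F(\bar z)}$. An entire function $E=A-iB$, with $A$ and $B$ real on $\mathbb R$, is *Hermite–Biehler* (HB) if $|E^\#|<|E|$ on $\mathbb C_+$. If it also has exponential type, then $|E(x+iy)|$ is nondecreasing in $y\ge0$ [25, Chapter VII].

The de Branges space $\mathcal H(E)$ consists of the entire $F$ such that $F/E$ and $F^\#/E$ belong to the Hardy space $H^2(\mathbb C_+)$. Its norm is $\|F/E\|_{L^2(\mathbb R)}$, and its reproducing kernel is
$$K(z,w)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}=\frac{E(z)\overline{E(w)}-E^\#(z)E(\bar w)}{2\pi i(\bar w-z)}.\tag{5}$$

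**(B1)** [6, Theorem 23] A nonzero Hilbert space of entire functions is a de Branges space if it has the following properties. Point evaluations are continuous. The map $F\mapsto F^\#$ is an isometry of the space. So is $F\mapsto F(z)(z-\bar w)/(z-w)$, on the functions vanishing at a nonreal point $w$.

## 3. A stochastic wave equation for the generalized Wendland model

We begin by showing what kind of equation cannot work. Suppose that a nonsingular system of linear differential equations with constant coefficients is driven by white noise. Each component of its stationary solution has a rational spectral density. Rational fractional powers, as in (1), lead to semialgebraic densities.

**Theorem 1.** *Let $U$ be a nonzero, mean square continuous, stationary RF on $\mathbb R^{d+k}$, $k\ge0$, with a semialgebraic spectral density. Then the covariance of $x\mapsto U(x,0)$, $x\in\mathbb R^d$, is not compactly supported.*

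*Proof.* Let $R(\omega,\xi)$ be the spectral density of $U$. That of the restriction is a multiple of $V(\omega)=\int R(\omega,\xi)\,d\xi$, which is the volume of a fibre of the semialgebraic set $\{(\omega,\xi,y):0<y<R(\omega,\xi)\}$.

By the theorem of Comte, Lion and Rolin [12] (see also [11]), the set $\{V<\infty\}$ is globally subanalytic. On this set, $V$ is a polynomial in globally subanalytic functions and in logarithms of positive such functions.

Suppose that the covariance is compactly supported. Then $V$ agrees almost everywhere with an entire function $\tilde V$ that tends to zero along $\mathbb R^d$. For almost every direction $\theta$, we have $V(s\theta)=\tilde V(s\theta)$ for almost every $s>0$. Being subanalytic, the set of $s$ with $V(s\theta)<\infty$ then contains a half-line.

Near $+\infty$, a globally subanalytic function of one variable is a convergent Puiseux series in $1/s$, with finitely many positive powers of $s$. Hence $V(s\theta)$ continues analytically, with polynomial growth, to a sector $\{|s|>s_0,\ |\arg s|\le\pi\}$. This continuation equals the entire function $\tilde V(s\theta)$, which is therefore a polynomial. Since it tends to zero, it vanishes. Thus $V=0$ almost everywhere and $U=0$, a contradiction. ∎

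We therefore allow the coefficients to depend on an auxiliary time. Two lemmas prepare the construction. Let $\Lambda(x)=\Gamma(\lambda+\frac12)(2/x)^{\lambda-1/2}J_{\lambda-1/2}(x)$. This function satisfies $|\Lambda(x)|\le C(1+|x|)^{-\lambda}$ and
$$\Lambda''+\frac{2\lambda}x\Lambda'+\Lambda=0,\qquad \Lambda(x)\propto\int_{-1}^1(1-r^2)^{\lambda-1}\cos(rx)\,dr,\qquad \Lambda(x)^2={}_1F_2\big(\lambda;\lambda+\tfrac12,2\lambda;-x^2\big).\tag{6}$$

For $\mu\ge\lambda$, let $\rho_{\mu,\delta}$ be the image under $y\mapsto s=\delta\sqrt y/2$ of the following nonnegative measure on $(0,1]$:
$$\frac{\Gamma(\lambda+\frac\mu2)\Gamma(\lambda+\frac{\mu+1}2)}{\Gamma(2\lambda)\Gamma(\lambda+\frac12)}\sum_{k\ge0}\frac{(\frac{\mu-1}2)_k(\frac\mu2)_k}{k!}\;\frac{y^{2\lambda-1}(1-y)^{\mu-\lambda+k-1}}{\Gamma(\mu-\lambda+k)}\,dy.\tag{7}$$
When $\mu=\lambda$, the term $k=0$ of the sum is read as the unit mass at $y=1$. This is one of the distributions studied by Dufresne [13]. Let $\rho_{\infty,\beta}$ be the probability measure on $(0,\infty)$ with density proportional to $s^{2\lambda}\mathcal M_{\lambda-1/2,\beta}(2s)$.

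**Lemma 1.** *For $\mu\ge\lambda\ge1$, $\rho_{\mu,\delta}$ is a probability measure, and*
$$g_{\mu,\delta}(z)=\int\Lambda(sz)^2\rho_{\mu,\delta}(ds),\qquad g_{\infty,\beta}(z)=\int\Lambda(sz)^2\rho_{\infty,\beta}(ds).$$
*For $\mu>2\lambda$, the density of $\rho_{\mu,\delta}$ is proportional to $s^{2\lambda}\mathcal{GW}_{\lambda-1,\mu-2\lambda,\delta}(2s)$.*

*Proof.* Integrating $y^n$ term by term against the sum in (7), and using Gauss's summation theorem, gives
$$\frac{\Gamma(2\lambda+n)}{\Gamma(\lambda+\mu+n)}\,{}_2F_1\Big(\frac{\mu-1}2,\frac\mu2;\lambda+\mu+n;1\Big)=\frac{\Gamma(2\lambda+n)\Gamma(\lambda+\frac12+n)}{\Gamma(\lambda+\frac\mu2+n)\Gamma(\lambda+\frac{\mu+1}2+n)}.$$
So the $n$th moment of (7) is $(2\lambda)_n(\lambda+\frac12)_n/[(\lambda+\frac\mu2)_n(\lambda+\frac{\mu+1}2)_n]$. Inserting the series for $\Lambda^2$ from (6) proves the first identity.

The Mellin transform of $K_{\lambda-1/2}$ gives $\int s^{2n}\rho_{\infty,\beta}(ds)=\beta^{2n}(2\lambda)_n(\lambda+\frac12)_n$. This proves the second identity for $|z|<1/\beta$. Both sides are analytic in the strip $|\operatorname{Im}z|<1/\beta$, so it holds for all real $z$.

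For $\mu>\lambda$, Euler's transformation shows that the density in (7) is proportional to
$$y^{\lambda-1/2}(1-y)^{\mu-\lambda-1}\,{}_2F_1\Big(\frac\mu2-\lambda,\frac{\mu+1}2-\lambda;\mu-\lambda;1-y\Big).$$
Comparison with (3) gives the last assertion. ∎

For $r\le t<0$ and $z\ge0$, let $G(t,r,z)$ solve
$$\partial_t^2G+\frac{2\lambda-2}{|t|}\partial_tG+z^2G=0,\qquad G(r,r,z)=0,\quad\partial_tG(r,r,z)=1.$$

**Lemma 2.** *We have $|G(t,r,z)|\le|r|$ and $\lim_{t\uparrow0}G(t,r,z)=|r|\Lambda(|r|z)/(2\lambda-1)$.*

*Proof.* Put $\gamma(t)=(2\lambda-2)/|t|\ge0$. The energy $(\partial_tG)^2+z^2G^2$ is nonincreasing, so $|\partial_tG|\le1$. This gives the bound and the existence of the limit.

By (6), $w(t)=|t|\Lambda(|t|z)/(2\lambda-1)$ solves the adjoint equation $w''-(\gamma w)'+z^2w=0$. Hence $w\,\partial_tG+(\gamma w-w')G$ is constant in $t$. At $t=r$ it equals $w(r)$. As $t\uparrow0$, we have $w\to0$ and $\gamma w-w'\to1$. ∎

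Let $\mathcal L$ be a nonnegative self-adjoint operator on $L^2(\mathbb X)$, where $\mathbb X$ is a $\sigma$-finite measure space. The main example is $\mathcal L=-\Delta$ on $\mathbb R^d$. For a probability measure $\rho$ on $(0,\infty)$, let $W_\rho$ be Gaussian white noise on $(-\infty,0)\times\mathbb X$ with intensity $\rho(-dt)\,dx$. Consider
$$\partial_t^2u+\frac{2\lambda-2}{|t|}\,\partial_tu+\mathcal Lu=\frac{2\lambda-1}{|t|}\,\dot W_\rho,\qquad t<0.\tag{8}$$
Its solution from rest is defined by Duhamel's formula: for $v\in L^2(\mathbb X)$,
$$u(t,v)=(2\lambda-1)\int_{r\le t}\int_{\mathbb X}|r|^{-1}\big(G(t,r,\sqrt{\mathcal L})v\big)(x)\,W_\rho(dr,dx).$$
By Lemma 2, its variance is at most $(2\lambda-1)^2\|v\|^2$. If $\rho=\rho_{\mu,\delta}$, then $u$ vanishes before time $-\delta/2$. For $\rho=\rho_{\infty,\beta}$, it is the mean square limit of the solutions with the noise switched on at time $-n$.

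**Theorem 2.** *Let $\mu\ge\lambda\ge1$. For every $v$, $u(t,v)$ converges in mean square as $t\uparrow0$. The limit has covariance operator $g_{\mu,\delta}(\sqrt{\mathcal L})$ if $\rho=\rho_{\mu,\delta}$, and $(1+\beta^2\mathcal L)^{-\lambda}$ if $\rho=\rho_{\infty,\beta}$.*

*In particular, for $\mathcal L=-\Delta$ on $\mathbb R^d$, the terminal value of (8) is a constant multiple of the Gaussian RF with covariance $\mathcal{GW}_{\nu,\mu,\delta}$ in the first case, and $\mathcal M_{\nu+1/2,\beta}$ in the second.*

*Proof.* By Lemma 2, the spectral theorem and dominated convergence, $u(t,v)$ converges to
$$Z(v)=\iint\big(\Lambda(|r|\sqrt{\mathcal L})v\big)(x)\,W_\rho(dr,dx).\tag{9}$$
The variance of $Z(v)$ is $\int\langle v,\Lambda(s\sqrt{\mathcal L})^2v\rangle\,\rho(ds)$. Lemma 1 completes the proof. ∎

For $\mu>2\lambda$, the right side of (8) is $\sigma(t)\dot W$, with $W$ a standard space-time white noise and
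$$\sigma(t)^2\propto|t|^{2\lambda-2}\,\mathcal{GW}_{\lambda-1,\mu-2\lambda,\delta}(2|t|).$$
In the Matérn case, $\sigma(t)^2\propto|t|^{2\lambda-2}\mathcal M_{\lambda-1/2,\beta}(2|t|)$. So the two models share one differential operator and differ only in the intensity of the noise. Table 1 lists the first cases. For $\nu=0$, the operator in (8) is the wave operator of de Sitter space in conformal time (see [28]).

**Table 1.** Coefficients of (8), with $\sigma^2$ given up to a constant factor, $a=2|t|/\delta$ and $b=2|t|/\beta$.

| $\lambda$ | Friction | $\sigma^2$, generalized Wendland | $\sigma^2$, Matérn |
|---|---|---|---|
| 1 | $0$ | $(1-a)_+^{\mu-2}$ | $e^{-b}$ |
| 2 | $2/\lvert t\rvert$ | $t^2(1-a)_+^{\mu-3}\{1+(\mu-3)a\}$ | $t^2(1+b)e^{-b}$ |
| 3 | $4/\lvert t\rvert$ | $t^4(1-a)_+^{\mu-4}\{1+(\mu-4)a+\frac13(\mu-3)(\mu-5)a^2\}$ | $t^4(1+b+\frac13b^2)e^{-b}$ |

Denote the two terminal values by $Z_{\mu,\delta}$ and $Z_{\infty,\beta}$. When $\mathbb X$ carries a metric, we say that $\mathcal L$ has *unit propagation speed* if $\cos(t\sqrt{\mathcal L})v$ is always supported within distance $|t|$ of the support of $v$. This holds on complete Riemannian manifolds [8] and on metric graphs [23].

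**Theorem 3.**

*(i) If $\mathcal L$ has unit propagation speed, then $Z_{\mu,\delta}(v_1)$ and $Z_{\mu,\delta}(v_2)$ are independent whenever the supports of $v_1$ and $v_2$ are more than $\delta$ apart.*

*(ii) Let $\mu\to\infty$ and $\delta/\mu\to\beta$, and drive all equations by the same standard white noise. There are numbers $\varepsilon_\mu\to0$, independent of $\mathbb X$ and $\mathcal L$, such that*
$$\mathbb E\{Z_{\mu,\delta}(v)-Z_{\infty,\beta}(v)\}^2\le\varepsilon_\mu^2\,\mathbb E\,Z_{\infty,\beta}(v)^2\qquad\text{for all }v.$$

*Proof.* (i) By the integral in (6), $\Lambda(s\sqrt{\mathcal L})v$ is supported within distance $s$ of the support of $v$. Since $\rho_{\mu,\delta}$ is carried by $(0,\delta/2]$, the two integrands in (9) have disjoint supports.

(ii) Write the densities of $\rho_{\mu,\delta}$ and $\rho_{\infty,\beta}$ as $s^{2\lambda}h_\mu(s)$ and $s^{2\lambda}h_\infty(s)$. By (9), the left side equals
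$$\int_0^\infty\big(\sqrt{h_\mu}-\sqrt{h_\infty}\big)^2s^{2\lambda}\,\|\Lambda(s\sqrt{\mathcal L})v\|^2\,ds.$$
The decay of $\Lambda$ gives $s^{2\lambda}\Lambda(sz)^2\le C(\beta+s)^{2\lambda}(1+\beta^2z^2)^{-\lambda}$. We may therefore take $\varepsilon_\mu^2=C\int|h_\mu-h_\infty|(\beta+s)^{2\lambda}ds$.

By (2) and (4), or directly when $\lambda=1$, $\mathcal{GW}_{\lambda-1,\mu-2\lambda,\delta}$ converges pointwise to $\mathcal M_{\lambda-1/2,\beta}$. For large $\mu$ it is bounded by a fixed multiple of $\mathcal M_{\lambda-1/2,2\beta}$, because $(1-x/\delta)_+^{\mu-2\lambda}\le e^{-x/(2\beta)}$. Dominated convergence shows first that the normalizing constants converge, and then that $\varepsilon_\mu\to0$. ∎

Part (ii) applies to the reparameterization of [3], for which $\delta/\mu\to\beta$. It compares the standard deviations of all linear functionals at once, including prediction errors. Suppose that the true field is $Z_{\infty,\beta}$ and that $\varepsilon_\mu<1$. Kriging with the compactly supported model then has mean squared error at most $\{(1+\varepsilon_\mu)/(1-\varepsilon_\mu)\}^2$ times the optimum, for every design, target and geometry.

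## 4. A class of wave equations that unifies compact and global supports

We now let $Z$ be any isotropic Gaussian RF on $\mathbb R^d$ whose spectral density satisfies, for some $C$ and $N$,
$$C^{-1}(1+|z|)^{-N}\le f(z)\le C.\tag{10}$$
This includes the Matérn models and the powered exponential models with exponent below two. It also includes every generalized Wendland model except the triangular one, $\mu=\lambda=1$. Indeed, Lemma 1 bounds $g_{\mu,\delta}(z)$ below by a multiple of $\rho_{\mu,\delta}((0,\epsilon/|z|])$ for a small fixed $\epsilon$.

A *medium* is a locally finite measure $m$ on $(-\infty,0)$ with $\int_{(-1,0)}|t|\,m(dt)<\infty$. A *segment* is its restriction to an interval $I=[t_0,0)$ or $I=(t_0,0)$. For $c>0$, consider
$$\partial_t^2u=m\,\Delta u\quad\text{on }I,\qquad u(t_0)=c^{-1/2}W_0,\qquad\partial_tu(t_0)=c^{1/2}\operatorname{div}W_1.\tag{11}$$
Here $W_0$ is a scalar white noise on $\mathbb R^d$, and $W_1$ is an independent $\mathbb R^d$-valued one. The wave speed is $\sqrt{m'(t)}$, so the *distance travelled* is
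$$\tau(I)=\int_I\sqrt{m'(t)}\,dt.$$

Equation (11) is understood in integrated form in $t$, against test functions whose Fourier transforms are smooth and compactly supported. Regard the segment as a string starting at $t_0$. The solution is then
$$u(t)=\varphi(t,-\Delta)u(t_0)+\psi(t,-\Delta)\partial_tu(t_0).$$
The Taylor coefficients of $\varphi$ and $\psi$ in $-\zeta$ are nonnegative and increase with $t$. Those of $\psi$ are at most $|I|$ times those of $\varphi$, and (K2) gives $\varphi(t,-|\zeta|)\le\exp(|\zeta|\int_I|r|\,m(dr))$. Hence the limits
$$A_I(z)=\lim_{t\uparrow0}\varphi(t,z^2),\qquad B_I(z)=\lim_{t\uparrow0}z\psi(t,z^2)$$
exist locally uniformly. The terminal value $Z_{I,c}=u(0-)$ is a generalized Gaussian RF with spectral density
$$f_{I,c}=|E_{I,c}|^2,\qquad E_{I,c}=c^{-1/2}A_I-ic^{1/2}B_I.$$
By (K2) and Hurwitz's theorem, $E_{I,c}$ is HB. By (5), the space $\mathcal H_I=\mathcal H(E_{I,c})$ does not depend on $c$.

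We use de Branges's ordering theorem, with his description of the resulting chain of subspaces [6, Theorem 35 and Sections 36–42], in the following form.

**(B2)** Suppose that $E_{I,c}$ has no real zeros. Let a nonzero closed subspace of $\mathcal H_I$ be a de Branges space in the inherited norm, and suppose that its elements have no common real zero. Then this subspace is $\mathcal H_J$ for a segment $J\subset I$.

**Lemma 3.**

*(a) Let $E$ be HB, of exponential type and without real zeros, with $E^\#(z)=E(-z)$ and $E(0)>0$. Then $E=E_{I,c}$ for some segment of some medium and some $c$.*

*(b) Two segments with the same space $\mathcal H_I$ have the same length and the same measure. The length is $\pi K(0,0)$.*

*(c) $|E_{I,c}(x+iy)|$ is nondecreasing in $y\ge0$.*

*(d) We have $\liminf_{y\to\infty}y^{-1}\log E_{I,c}(iy)\ge\tau(I)$. For segments $J\subset I$ and any $c,c'$,*
$$\lim_{y\to\infty}y^{-1}\log\frac{E_{I,c}(iy)}{E_{J,c'}(iy)}=\int_{I\setminus J}\sqrt{m'}.$$

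*(e) If $m=c^2dt$ on $I\setminus J$, an interval of length $\ell$, then $E_{I,c}(z)=e^{-ic\ell z}E_{J,c}(z)$.*

*Proof.* (a) Put $c=E(0)^{-2}$ and write $E=c^{-1/2}A-ic^{1/2}B$. Then $A$ is even, $B$ is odd and $A(0)=1$. The ratio $B/A$ is real meromorphic and maps $\mathbb C_+$ into itself. The zeros $\pm x_k$ of $A$ are real and simple, and are exactly its poles. Therefore
$$\frac{B(z)}{zA(z)}=a+\sum_k\frac{\sigma_k}{x_k^2-z^2},\qquad a\ge0,\quad\sigma_k>0,$$
while Hadamard's theorem gives $A(z)=\prod_k(1-z^2/x_k^2)$.

By (K1), the right side of the display is $\chi(z^2)$ for a string of length $L=B'(0)$, and $\int(L-x)\,m(dx)=\sum_kx_k^{-2}<\infty$. Shifting this string to $[-L,0)$ gives a segment $I$ with $B_I/A_I=B/A$.

As a locally uniform limit of the products in (K2), $A_I$ has the form $e^{-\alpha z^2}\prod_k(1-z^2/\tilde x_k^2)$, with $\alpha\ge0$ and real $\tilde x_k$. Comparing coefficients of $z^2$ gives $\alpha+\sum\tilde x_k^{-2}=\sum x_k^{-2}$. Every pole $x_k$ of $B_I/A_I$ is a zero of $A_I$. Hence $\alpha=0$ and the zeros coincide. Thus $A_I=A$ and $B_I=B$.

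(b) By (5), $B_I(z)=\pi zK(z,0)$, so $|I|=B_I'(0)=\pi K(0,0)$. The kernel then determines $A_I$ up to adding a multiple of $B_I$, which parity excludes. Now apply (K1).

(c) The function $E_{I,c}$ is a limit of HB functions of exponential type.

(d) For $y>0$, $E_{I,c}(iy)/A_I(iy)$ lies between $c^{-1/2}$ and $c^{-1/2}+c^{1/2}|I|y$. So it suffices to consider $A_I$. The first claim follows from $A_I(iy)\ge\varphi(t,-y^2)$ and (K2).

Let $\varphi$ and $\varphi'$ be the value and slope with which the solution $\varphi(\cdot,z^2)$ for $I$ enters $J$. Then $A_I=A_J\varphi+(B_J/z)\varphi'$. At $z=iy$ we have $0\le B_J/z\le|J|A_J$ and $0\le\varphi'\le y^2m(I\setminus J)\varphi$. Thus $A_I(iy)/A_J(iy)$ equals $\varphi$ up to a polynomial factor, and (K2) applies.

(e) Solving across $I\setminus J$, with $\theta=c\ell z$, gives
$$A_I=A_J\cos\theta-cB_J\sin\theta,\qquad B_I=c^{-1}A_J\sin\theta+B_J\cos\theta.\qquad∎$$

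For $T>0$, let $PW_T$ be the Paley–Wiener space of Fourier transforms of $L^2(-T,T)$, and let $\mathcal D_T$ consist of the Fourier transforms of $C_c^\infty(-T,T)$. Define
$$S_T=\Big\{F\in PW_T:\ \|F\|^2=\int_{\mathbb R}\frac{|F(x)|^2}{f(x)}\,dx<\infty\Big\}.$$
The lower bound in (10) gives $\mathcal D_T\subset S_T$. The upper bound shows that $S_T$ is complete, with continuous point evaluations.

**Lemma 4.** *For every $T>0$ there are a segment $I_T$ and a constant $c_T$ such that $S_T=\mathcal H_{I_T}$, with equal norms. The function $E_T=E_{I_T,c_T}$ has no real zeros, $E_T(z)/(z+i)\in PW_T$, and $y^{-1}\log E_T(iy)\to T$ as $y\to\infty$. Moreover,*
$$\lim_{T\to\infty}\int_{\mathbb R}\bigg|\frac{|E_T(x)|^2}{f(x)}-1\bigg|\frac{dx}{1+x^2}=0.\tag{12}$$

*Proof.* By (B1), $S_T=\mathcal H(E_T)$ for an HB function $E_T$. It has no real zeros, because the elements of $\mathcal D_T$ have no common zero. The kernel (5) is unchanged when $E$ is replaced by $\alpha_1E+\alpha_2E^\#$ with $|\alpha_1|^2-|\alpha_2|^2=1$. We may thus arrange that $E_T(-i)=0$ and $E_T(i)>0$. Then
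$$K_T(z,i)=E_T(i)E_T(z)k(z),\qquad k(z)=\frac i{2\pi(z+i)},\tag{13}$$
where $k$ is the reproducing kernel of $H^2$ at $i$.

Equation (13) determines $E_T$ and shows that $E_T/(z+i)\in PW_T$. Since $f$ is even, $F(z)\mapsto F^\#(-z)$ preserves $S_T$ and its norm, so $E_T^\#(z)=E_T(-z)$. Hence $E_T$ is real on the imaginary axis, and $E_T(0)>0$. Lemma 3(a) now provides $I_T$ and $c_T$. The growth rate of $E_T(iy)$ is at most $T$. It is at least $T$ because $F/E_T\in H^2$ for all $F\in\mathcal D_T$.

Let $O$ be the bounded outer function with $|O|^2=f$ on $\mathbb R$ and $O(i)>0$. The map $F\mapsto e^{iTz}F/O$ embeds $S_T$ isometrically in $H^2$, and the ranges increase with $T$. The closure of their union is invariant under multiplication by $e^{iaz}$, $a\ge0$. By the Beurling–Lax theorem, it equals $\Theta H^2$ for an inner function $\Theta$.

This closure contains $Q/O$ whenever $Q(z)=\int q(r)e^{irz}dr$ with $q\in C_c^\infty(0,\infty)$. So $\Theta$ divides all such $Q$. They are dense in $H^2$, and hence $\Theta$ is constant.

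The projection $k_T$ of $k$ onto the $T$th range therefore converges to $k$ in $H^2$. This projection is the reproducing kernel of that range at $i$, so (13) gives
$$k_T=\gamma_T\,\frac{e^{iTz}E_T}{O}\,k,\qquad\gamma_T=\frac{e^{-T}E_T(i)}{O(i)}.$$
Evaluation at $i$ gives $\gamma_T^2\to1$. Thus $e^{iTx}E_T/O\to1$ in $L^2(dx/(1+x^2))$, which implies (12). ∎

We say that a medium *matches* $f$ if it has segments $I_n$ with $\tau(I_n)\to\infty$, and there are constants $c_n$, such that
$$\int_{\mathbb R}\frac{|F|^2}{f_{I_n,c_n}}\,dx=\int_{\mathbb R}\frac{|F|^2}f\,dx\qquad\text{for all }F\in\mathcal D_{\tau(I_n)}.\tag{14}$$
In other words, the one-dimensional Fourier transforms of $1/f_{I_n,c_n}$ and $1/f$ agree at lags shorter than $2\tau(I_n)$. This is a continuous analogue of matching inverse autocorrelations [10]. We can now state the main result.

**Theorem 4.** *Let $Z$ be an isotropic Gaussian RF on $\mathbb R^d$ satisfying (10). Exactly one medium $m$ matches $f$. It has segments $I_T$ with $\tau(I_T)=T$, and there are constants $c_T$, such that the covariance of $Z_{I_T,c_T}$ is supported in the ball of radius $2T$ and $Z_{I_T,c_T}\to Z$ in law as $T\to\infty$.*

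*Moreover, for every $\delta>0$ the following statements are equivalent.*

*(i) The covariance of $Z$ vanishes at distances $r\ge\delta$.*

*(ii) For some segment $I$ with $\tau(I)\le\delta/2$, and some $c>0$, we have $m=c^2dt$ to the left of $I$.*

*(iii) $Z$ has the law of the terminal value of (11), for some constant $c$ and some segment, of any medium, with distance travelled at most $\delta/2$.*

*Every segment as in (iii) is a segment of $m$.*

*Proof. Existence.* For $T'<T$, the space $S_{T'}$ is a closed de Branges subspace of $S_T$ without common zeros. By (B2) and Lemma 3(b), the segment $I_{T'}$ of Lemma 4 is a subsegment of $I_T$.

Take $F_0\in\mathcal D_1$ with $F_0(0)=1$. By (10), $F_0(T\,\cdot)\in\mathcal D_T$ has squared norm $O(1/T)$ as $T\to\infty$. Hence $|I_T|=\pi K_T(0,0)\to\infty$, and the segments define a medium $m$ on $(-\infty,0)$.

Lemma 3(d) and Lemma 4 give $\tau(I_{T'})\le T'$ and $\tau(I_T)-\tau(I_{T'})=T-T'$. Letting $T'\downarrow0$ yields $\tau(I_T)=T$. Condition (14) holds because $\mathcal D_T\subset S_T=\mathcal H_{I_T}$.

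The spectral density $E_TE_T^\#$ is polynomially bounded and has type at most $2T$, which gives the assertion on the support. Since $f$ is bounded, (12) implies that $|E_T|^2\to f$ in $L^1(dx/(1+x^2))$. The variances therefore converge for every Schwartz test function, and convergence in law follows.

*Uniqueness.* Let $\tilde m$ also match $f$. Fix $T$, choose a segment $\tilde I$ of $\tilde m$ satisfying (14) with $\tau(\tilde I)\ge T$, and let $\tilde E$ be the associated function. The integrals in (14) are finite, so $\tilde E$ has no real zeros.

If $F\in\mathcal D_T$, then $F(\cdot+iy)\in\mathcal D_T$. Lemma 3(c), (14) and (10) give, for $y\ge0$,
$$\int\bigg|\frac{F(x+iy)}{\tilde E(x+iy)}\bigg|^2dx\le\int\frac{|F(x+iy)|^2}{|\tilde E(x)|^2}\,dx=\int\frac{|F(x+iy)|^2}{f(x)}\,dx\le C_Fe^{2Ty}.$$
Thus $e^{iTz}F/\tilde E\in H^2$. By Lemma 3(d), its growth rate along the imaginary axis is at most $-T$. It is therefore divisible by $e^{iTz}$, that is, $F/\tilde E\in H^2$. The same holds for $F^\#$. Hence $\mathcal D_T\subset\mathcal H_{\tilde I}$, with the norm of $S_T$.

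Let $\mathcal K_T$ be the closure of $\mathcal D_T$. It is a subspace of both $\mathcal H_{\tilde I}$ and $S_T$, and has no common zeros. It satisfies (B1), because $\mathcal D_T$ is stable under the two operations there, and a function vanishing at $w$ can be approximated by elements of $\mathcal D_T$ vanishing at $w$.

By (B2) and Lemma 3(b), $\tilde m$ and $m$ share the segment associated with $\mathcal K_T$. The test function $F_0(T\,\cdot)$ shows that its length tends to infinity. Hence $\tilde m=m$.

*(i) implies (iii).* The function $f$ is entire, of some exponential type $\sigma\le\delta$, and is bounded and positive on $\mathbb R$. By Akhiezer's factorization theorem [5, Theorem 7.5.1], $f=EE^\#$, where $E$ has type $\sigma/2$ and no zeros in the closed upper half-plane.

The growth rates of $E$ along the two imaginary half-axes sum to $\sigma$, so both equal $\sigma/2$. Consequently $E^\#/E$ is inner, and $E$ is unique up to a unimodular constant. Taking $E(0)>0$, uniqueness gives $E^\#(z)=E(-z)$. The inner function is not constant, since otherwise $f$ would have no complex zeros and would be constant. So $E$ is HB. Lemma 3(a) gives $E=E_{I,c}$, and Lemma 3(d) gives $\tau(I)\le\delta/2$.

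*(iii) implies (ii).* Extend the given segment to the left by $c^2dt$. By Lemma 3(e), every longer segment also has terminal spectral density $f$. The extended medium thus matches $f$, and equals $m$ by uniqueness. This also proves the last assertion of the theorem.

*(ii) implies (i).* For large $T$, Lemma 3(e) gives $E_{I_T,c}=e^{-ic\ell z}E_{I,c}$, with $c\ell=T-\tau(I)$. Since $\mathcal H(E_{I_T,c})=S_T$, we obtain
$$\int\frac{|F|^2}{f_{I,c}}\,dx=\int\frac{|F|^2}f\,dx\qquad\text{for all }F\in\bigcup_TS_T.$$
Fix a nonzero $F\in\mathcal D_1$ and polarize this identity with $F$ and $e^{iax}F$, $a\in\mathbb R$. The Fourier transform of $|F|^2(1/f_{I,c}-1/f)$ vanishes, so $f=f_{I,c}$ almost everywhere.

The function $E_{I,c}$ is HB, of exponential type, and has growth rate $T-c\ell=\tau(I)$ along the positive imaginary axis. Hence the even bounded function $f=E_{I,c}E_{I,c}^\#$ has type at most $2\tau(I)\le\delta$. This is (i). ∎

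We add three remarks. First, the wave speed can be computed from the model. The proof shows that the distance $T$ is covered in the time
$$|I_T|=\pi\max\{|F(0)|^2:F\in S_T,\ \|F\|\le1\}.$$
For the exponential covariance on the line, $f=(1+z^2)^{-1}$, this is a Dirichlet problem on $(-T,T)$, and it gives $|I_T|=T-\tanh T$. The speed at time $\tanh T-T$ is therefore $\coth^2T$. It approaches a constant in the distant past without ever becoming constant, in agreement with the global support of the covariance.

Second, Theorem 4 is a spatial counterpart of a familiar rule for time series: a process is a moving average of order $q$ exactly when its inverse partial autocorrelations vanish beyond lag $q$. The medium plays the role of these coefficients, and starting the wave at a finite time plays the role of truncation.

Third, compactly supported models that violate (10), such as the triangular model, still have a wave representation, though not a unique one. By the Boas–Kac theorem (see [15]), $f=|\hat\eta|^2$ for a real $\eta\in L^2(-\delta/2,\delta/2)$. If $\partial_t^2u=\Delta u$, with $u(0)=W_0$ and $\partial_tu(0)=\operatorname{div}W_1$, then $\int\eta(t)u(t)\,dt$ has spectral density $f$.

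## 5. Conclusions

The generalization of Whittle's equation asked for in [3] exists, and it is hyperbolic. Equation (8) produces the generalized Wendland field in finite time and the Matérn field in infinite time. It also defines finite-range versions of Whittle–Matérn fields on every geometry with finite propagation speed. Theorem 4 shows that this mechanism is shared by all isotropic models satisfying (10): each has a canonical wave equation, and the compactly supported ones are exactly those with a finite horizon.

Some limitations should be noted. The canonical medium is in general only a measure, and we have not studied when it has a smooth density. For globally supported models, its uniqueness is in the sense of (14). The equations are Markov in the auxiliary time and do not make the terminal field Markov in space, so their computational benefit is a sparse covariance matrix rather than a sparse precision matrix. Error bounds for discretizations of (8), and estimation of the medium from data, remain open.
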